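# Fundamental gerbes and rigidity of torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borne and Vistoli constructed fundamental gerbes for classes of virtually nilpotent groups, for concentrated, geometrically reduced fibered categories $X$ with $H^0(X,\mathcal O)=k$. We remove the finiteness hypothesis and replace geometric reducedness by a necessary and sufficient condition. The criterion covers every such class in characteristic zero, and every class on their list in characteristic $p$. We also give a tannakian description of the virtually nilpotent fundamental gerbe.

## 1. Introduction

Let $k$ be a field and $X$ a category fibered in groupoids over affine $k$-schemes. A *point* of $X$ is an object over a field. A *group* is an affine group scheme of finite type. Unless stated otherwise, a *gerbe* is an affine gerbe of finite type over $k$.

We recall the definitions of [BV]. A class $\mathcal C$ of groups over extensions of $k$, containing the trivial $k$-group, is *stable* if it is closed under isomorphisms, field extensions, products, subgroups, quotients and inner forms. It is *very stable* if, in addition, membership can be tested after a finite field extension. A *$\mathcal C$-gerbe* is a gerbe whose automorphism groups at all points lie in $\mathcal C$. A *$\mathcal C$-fundamental gerbe* is a morphism $X\to\Pi^{\mathcal C}_X$ to a projective limit of $\mathcal C$-gerbes such that
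$$\operatorname{Hom}(\Pi^{\mathcal C}_X,\Gamma)\to\operatorname{Hom}(X,\Gamma)$$
is an equivalence for every $\mathcal C$-gerbe $\Gamma$.

A group $G$ is *virtually nilpotent* (VN) if, over an algebraic closure, $G^0_{\rm red}$ is nilpotent. Equivalently, $G^0_{\rm red}$ is the product of a unipotent group and a torus. *Virtually unipotent* (VU) and *virtually abelian* (VA) groups are defined similarly. A stable class of VN groups is called *well-founded*.

### Previous results

The main theorem of Borne and Vistoli is the following.

> **[BV, Theorem 7.1].** If $\mathcal C$ is well-founded, $X$ is concentrated (quasi-compact and quasi-separated) and geometrically reduced, and $H^0(X,\mathcal O)=k$, then $\Pi^{\mathcal C}_X$ exists.

To my knowledge this remains the best existence result for general well-founded classes, and for each of VU, VA and VN. Over an algebraically closed field, virtual nilpotence is necessary if one asks for existence for all such $X$ at once [BV, Remark 7.4].

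More is known for three special classes.

- **Finite groups.** The Nori gerbe exists exactly when $X$ is inflexible [BV15]. For reduced concentrated $X$, this means that $k$ is integrally closed in $H^0(X,\mathcal O)$ [TZ].
- **Unipotent groups.** Reducedness is unnecessary for pointed schemes ([N, Ch. IV], [MR]).
- **Groups of multiplicative type.** Reducedness is unnecessary for concentrated $X$ [BV, §13].

Extending work of Nori and Otabe [N, Ot], Borne and Vistoli also describe $\operatorname{Rep}\Pi_X^{\rm VU}$. They assume in addition that $X$ is pseudo-proper and, in characteristic $p$, has a reduced noetherian fpqc cover. They ask whether this last hypothesis is needed [BV, §10]. They give no description of $\operatorname{Rep}\Pi_X^{\rm VN}$.

### New results

Call $X$ **$\mathcal C$-rigid** if, for every morphism $f$ from $X$ to a $\mathcal C$-gerbe, any automorphism of $f$ that is the identity at every point of $X$ is the identity.

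In characteristic $p$, write $\alpha(V)$ for the Frobenius kernel of a vector group $V$. We consider two conditions on $\mathcal C$.

- **(a)** The identity component $G^0$ of every $G\in\mathcal C$ is nilpotent.
- **(b)** $\operatorname{char}k=p>0$, and $\alpha(V)\rtimes G\in\mathcal C$ for every $G\in\mathcal C$ and every finite-dimensional representation $V$ of $G$.

In characteristic zero, every well-founded class satisfies (a). In characteristic $p$, each of the nine classes listed in [BV, §6.3] satisfies one of the two conditions: VN, VA, VU and the finite groups satisfy (b), and the other five satisfy (a).

**Theorem A.** *Let $\mathcal C$ be a well-founded class satisfying (a) or (b). Let $X$ be any fibered category with $H^0(X,\mathcal O)=k$. Then $\Pi^{\mathcal C}_X$ exists if and only if $X$ is $\mathcal C$-rigid.*

For pointed $X$, the necessity of rigidity is in [BV, Proposition 5.11]. The converse proved there assumes that a fundamental group already exists. Example 3 below shows that Theorem A fails for some well-founded class in characteristic $5$, so a condition such as "(a) or (b)" is needed.

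The criterion can be made explicit. A *$\mathcal C$-bundle* is a vector bundle on $X$ pulled back from a $\mathcal C$-gerbe. Consider the following conditions on $X$.

- **(O)** $H^0(X,\mathcal O)=k$.
- **(E)** The ring $H^0(Y,\mathcal O)$ is reduced for every finite étale $Y\to X$.
- **(R$_{\mathcal C}$)** Every section $s$ of a $\mathcal C$-bundle with $s\otimes s=0$ is zero.

**Theorem B.** *Let $\mathcal C$ be well-founded and $X$ arbitrary. The following statements concern the existence of $\Pi^{\mathcal C}_X$.*

1. *If all groups in $\mathcal C$ are nilpotent, (O) is sufficient. Whenever $\mathbb G_a\in\mathcal C(k)$, (O) is necessary.*
2. *Under (a), (O) and (E) together are sufficient. Whenever $\mathbb G_a\wr S_d\in\mathcal C(k)$ for all $d$, (E) is necessary.*
3. *For every $\mathcal C$, (O) and (R$_{\mathcal C}$) together are sufficient. Under (b), (R$_{\mathcal C}$) is necessary.*

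Thus, with no hypothesis on $X$:

| Class $\mathcal C$ | $\Pi^{\mathcal C}_X$ exists if and only if |
|---|---|
| unipotent, commutative, or nilpotent groups | (O) |
| VU, VA or VN, in characteristic $0$ | (O) and (E) |
| VU, VA or VN, in characteristic $p$ | (O) and (R$_{\mathcal C}$) |

As in [BV], $X$ is *reduced* if every morphism from $X$ to an algebraic stack factors through the reduced substack.

**Corollary C.** *Assume (O).*

1. *If $X$ is reduced, then $\Pi^{\mathcal C}_X$ exists for every well-founded $\mathcal C$.*
2. *If $X$ is a quasi-projective scheme and $\operatorname{char}k>0$, then $\Pi_X^{\rm VN}$ exists if and only if $X$ is reduced. The same holds for $\Pi^{\rm VA}_X$.*
3. *Let $X$ be a reduced quasi-projective scheme of positive dimension, and $\mathcal C$ any very stable class. Then $\Pi^{\mathcal C}_X$ exists if and only if every group in $\mathcal C(k)$ is VN.*

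Finally, **Theorem D** in §5 describes $\operatorname{Rep}\Pi^{\rm VN}_X$ and $\operatorname{Rep}\Pi_X^{\rm VU}$ whenever these gerbes exist. In particular it answers the question of [BV] mentioned above.

The construction as a limit of minimal morphisms (Lemma 1) is due to Nori and Borne–Vistoli. The new ingredient is the dévissage of §3, which replaces the theory of well-founded actions in [BV].

As is implicit in [BV], we assume that the morphisms from $X$ to a gerbe form a set up to isomorphism. This holds, for example, if $X$ has an fpqc cover by a scheme.

## 2. Descending sections to a gerbe

A gerbe $\Theta$ is a noetherian algebraic stack with a point over a finite separable extension of $k$ [BV, 3.1, 3.2]. Its quasi-coherent sheaves are unions of vector bundles. We write $\xi$ for a $\bar k$-point of $\Theta$, put $H=\operatorname{Aut}\xi$, and write $\mathcal H\to\Theta$ for the inertia group.

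If $J\to\Theta$ is affine of finite type, then
$$J_{\bar k}=[J_\xi/H],\qquad H^0(J,\mathcal O)\otimes\bar k=\mathcal O(J_\xi)^H.$$
In particular, $J$ is a gerbe if $J_\xi$ is a homogeneous space under $H$. The usual constructions with groups over a field make sense over $\Theta$ by descent. We use images, quotients, identity components, centres, Frobenius kernels and fixed-point schemes.

Every point of an affine gerbe, of finite type or not, is an fpqc cover [BV15, Proposition 3.1]. Hence:

> **(∗)** Two sections of an affine morphism to an affine gerbe that agree at one point are equal.

In §§2–3 we assume (O). In particular $X$ has a point $x$.

A morphism $f:X\to\Theta$ to a $\mathcal C$-gerbe is *minimal* ("Nori-reduced" in [BV]) if every faithful morphism of gerbes $\Delta\to\Theta$ through which $f$ factors is an equivalence. Such a $\Delta$ is automatically a $\mathcal C$-gerbe. Every morphism $f$ to a $\mathcal C$-gerbe factors through a minimal one, because the closed subgroups of $\operatorname{Aut}f(x)$ satisfy the descending chain condition.

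**Lemma 1.** *Suppose that $\operatorname{Hom}(\Theta,\Gamma)\to\operatorname{Hom}(X,\Gamma)$ is fully faithful for every minimal $X\to\Theta$ and every $\mathcal C$-gerbe $\Gamma$. Then $\Pi^{\mathcal C}_X$ exists and is the limit of the minimal morphisms.*

*Proof.* Consider the 2-category of minimal morphisms $X\to\Theta_i$. Any two objects are dominated by a third, obtained by factoring $X\to\Theta_i\times\Theta_j$. By hypothesis, there is a unique 2-arrow between any two parallel arrows. So this 2-category is cofiltered in the sense of [BV15, §3].

The limit $\Pi$ receives a morphism from $X$, so it is nonempty. By [BV15, §3], a nonempty cofiltered limit of affine gerbes is an affine gerbe, and $\operatorname{Hom}(\Pi,\Gamma)=\varinjlim\operatorname{Hom}(\Theta_i,\Gamma)$. The functor from this colimit to $\operatorname{Hom}(X,\Gamma)$ is fully faithful by hypothesis. It is essentially surjective because minimal factorizations exist. ∎

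Fix a minimal $f:X\to\Theta$. For $J\to\Theta$ affine of finite type, let $J(X)$ be the set of lifts of $f$ to $J$. We say that $\beta\in J(X)$ *descends* if it comes from a section of $J\to\Theta$. This section is unique by (∗).

Since $J$ is noetherian, there is a smallest closed substack $W\subset J$ through which $\beta$ factors. We call it the *image* of $\beta$.

**Lemma 2.**

1. *A section of a vector bundle on $W$ that pulls back to zero on $X$ is zero. In particular $H^0(W,\mathcal O)=k$.*
2. *If $\beta$ factors through a closed substack of $J$ that is a gerbe, then $\beta$ descends.*
3. *If (R$_{\mathcal C}$) holds, then $W$ is reduced.*
4. *If $W$ is reduced and finite over $\Theta$, then $\beta$ descends. This applies whenever $J$ is finite étale over $\Theta$.*
5. *If $\mathcal H$ acts trivially on $J$, then $\beta$ descends.*

*Proof.* (1) The morphism $\beta$ factors through the zero locus of the section, which is therefore all of $W$.

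(2) The substack is faithful over $\Theta$. By minimality it maps to $\Theta$ by an equivalence.

(3) Suppose that $W$ is not reduced. Then $\mathcal O_W$ has a nonzero quasi-coherent ideal of square zero. Its direct image on $\Theta$ contains a nonzero vector bundle $V$. The inclusion defines a nonzero section $s$ of $V^\vee|_W$ with $s\otimes s=0$. By (R$_{\mathcal C}$), $s$ vanishes on $X$, contradicting (1).

(4) The space $|W|$ is finite and discrete, and it is connected by (1). A reduced one-point stack of finite type with affine diagonal is a gerbe over a field (see [St, Tag 06QK]). Here the field is $H^0(W,\mathcal O)=k$, so (2) applies. If $J$ is finite étale over $\Theta$, then so is $W$, which is therefore reduced.

(5) The map $J\to\Theta\times\operatorname{Spec}H^0(J,\mathcal O)$ is an isomorphism, as one checks over $\bar k$. By (O), every morphism from $X$ to an affine $k$-scheme factors through a $k$-point. ∎

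Call a group $A$ over a $\mathcal C$-gerbe $\Theta$ *admissible* if $A_\eta\rtimes\operatorname{Aut}\eta\in\mathcal C$ for every point $\eta$ of $\Theta$. Subgroups and quotients of admissible groups are admissible.

For admissible $A$, the relative classifying stack $B_\Theta A$ is a $\mathcal C$-gerbe, because its automorphism groups are inner forms of these semidirect products. The trivial torsor gives a morphism $e:\Theta\to B_\Theta A$. For any $f:X\to\Theta$ we have:

> **(∗∗)** $A(X)$ is the group of automorphisms of $e\circ f$ lying over the identity of $f$.

In particular, if $X$ is $\mathcal C$-rigid, an element of $A(X)$ that is trivial at every point is trivial.

## 3. Existence

**Proposition 3.** *Let $\mathcal C$ be well-founded. Assume (O) and one of the following:*

- *(i) all groups in $\mathcal C$ are nilpotent;*
- *(ii) (a) holds and $X$ is $\mathcal C$-rigid;*
- *(iii) (a) and (E) hold;*
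- *(iv) (R$_{\mathcal C}$) holds.*

*Then the hypothesis of Lemma 1 holds, and so $\Pi^{\mathcal C}_X$ exists.*

*Proof.* Fix a minimal $f:X\to\Theta$. Call a group $A$ over $\Theta$ *good* if, for every $A$-torsor $I\to\Theta$, every element of $I(X)$ descends.

**Step 1: extensions and finite groups.** Suppose that $N$ is normal in $A$, and that $N$ and $A/N$ are good. Given $\gamma\in I(X)$, its projection to $I/N$ descends to a section. The preimage of this section in $I$ is an $N$-torsor through which $\gamma$ factors. So $\gamma$ descends, and $A$ is good.

Finite étale groups are good by Lemma 2(4). In case (iv), all finite groups are good by Lemma 2(3) and 2(4).

**Step 2: commutative groups.** Put $\mathcal K=\mathcal H$ in case (i), and $\mathcal K=\mathcal H^0$ in the other cases. We claim that *a commutative admissible group $A$ on which $\mathcal K$ acts trivially is good.*

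Let $I$ be an $A$-torsor and $\gamma\in I(X)$. The group $\mathcal K$ acts on $I$ by torsor automorphisms, hence through a homomorphism $\mathcal K\to A$. Let $A'$ be the image of this homomorphism, and put
$$B=A/A',\qquad J=I/A'.$$
Then $J$ is a $B$-torsor on which $\mathcal K$ acts trivially. Let $\beta\in J(X)$ be the projection of $\gamma$.

It suffices to show that $\beta$ descends. Indeed, the preimage in $I$ of the resulting section is an $A'$-torsor. Since $\mathcal K\to A'$ is faithfully flat, its geometric fibre is homogeneous under $H$. So this preimage is a gerbe, and $\gamma$ descends by Lemma 2(2).

In case (i), $\beta$ descends by Lemma 2(5).

In the other cases, let $W$ be the image of $\beta$. The group $H$ acts on the finitely generated algebra $\mathcal O(W_\xi)$ through the finite constant group $H/H^0$. By Lemma 2(1), the ring of invariants is $\bar k$. Hence $\mathcal O(W_\xi)$ is finite-dimensional, and $W$ is finite over $\Theta$.

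*Case (iv).* Lemma 2(3) and 2(4) show that $\beta$ descends.

*Case (iii).* Choose $\eta\in\Theta(K)$ with $K/k$ finite separable. Then $\Theta'=B_K(\operatorname{Aut}\eta)^0$ is finite étale over $\Theta$. Since $(\operatorname{Aut}\eta)^0$ acts trivially on $W_\eta$, we have
$$\mathcal O(W_\eta)=H^0(W\times_\Theta\Theta',\mathcal O).$$
Apply Lemma 2(1) to the direct image of $\mathcal O$ under $W\times_\Theta\Theta'\to W$. It shows that this ring embeds in $H^0(X\times_\Theta\Theta',\mathcal O)$, which is reduced by (E). So $W_\eta$ is reduced, and hence so is $W$. Now apply Lemma 2(4).

*Case (ii).* Let $W\to W'\to\Theta$ be the maximal étale quotient of the finite morphism $W\to\Theta$, so that $W'_\xi=\pi_0(W_\xi)$. By Lemma 2(4), $X\to W'$ descends to a section, which is open and closed in $W'$. Its preimage in $W$ is all of $W$, by the definition of the image. Thus $W_\xi$ has a single $\bar k$-point $w$.

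Since $H$ acts through a constant group, it fixes $w$ scheme-theoretically. The point $w$ therefore identifies $J_\xi$ with $B_\xi$ equivariantly. It follows that the fixed locus $J^{\mathcal H}$ is a torsor under $B^{\mathcal H}$. So it defines a section $\sigma$ of the $B/B^{\mathcal H}$-torsor $J/B^{\mathcal H}$.

The projection of $\beta$ to this torsor differs from $\sigma\circ f$ by an element of $(B/B^{\mathcal H})(X)$. This element vanishes at every point of $X$, because $w$ lies in the fixed locus. The group $B/B^{\mathcal H}$ is admissible, so the element is zero by rigidity. Hence $\beta$ factors through $J^{\mathcal H}$, and it descends by Lemma 2(5). This proves the claim.

**Step 3: conclusion.** Let $u,v:\Theta\to\Gamma$ be morphisms to a $\mathcal C$-gerbe. Then $I=\underline{\operatorname{Isom}}(u,v)$ is a torsor under $\mathcal G=\underline{\operatorname{Aut}}(v)$, and $I(X)$ is the set of isomorphisms $uf\simeq vf$. By (∗), it suffices to prove that $\mathcal G$ is good.

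The inertia acts on $\mathcal G$ by conjugation, through the homomorphism $\mathcal H\to\mathcal G$ induced by $v$. Hence $\mathcal G_\eta\rtimes\operatorname{Aut}\eta\simeq\mathcal G_\eta\times\operatorname{Aut}\eta$, and $\mathcal G$ is admissible.

In case (i), the successive quotients of the upper central series of $\mathcal G$ are good by Step 2. So $\mathcal G$ is good by Step 1.

In the remaining cases, there is a good normal subgroup $N\subset\mathcal G$ such that $\mathcal Q=\mathcal G/N$ has nilpotent identity component. If (a) holds, take $N=1$. Otherwise we are in case (iv) in characteristic $p$. Take for $N$ the kernel of a sufficiently high power of the relative Frobenius. It is finite, hence good, and $\mathcal Q$ is smooth [SGA3, VII$_A$, 8.3]. Thus $\mathcal Q^0_\xi$ is a quotient of the nilpotent group $(\mathcal G_\xi)^0_{\rm red}$.

The group $\mathcal H^0$ acts on $\mathcal Q^0$ by inner automorphisms of $\mathcal Q^0$. So it acts trivially on the successive quotients of the upper central series of $\mathcal Q^0$, and these are good by Step 2. The group $\mathcal Q/\mathcal Q^0$ is finite étale. By Step 1, $\mathcal G$ is good. ∎

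## 4. Proofs of Theorems A and B and Corollary C

Suppose that $\Pi^{\mathcal C}_X$ exists, where $\mathcal C$ is any stable class. An automorphism of a morphism from $X$ to a $\mathcal C$-gerbe then comes from $\Pi^{\mathcal C}_X$. By (∗):

> **(∗∗∗)** If such an automorphism is the identity at one point of $X$, it is the identity.

In particular $X$ is $\mathcal C$-rigid. If $\mathbb G_a\in\mathcal C(k)$, comparing automorphisms of the trivial $\mathbb G_a$-torsors gives
$$H^0(X,\mathcal O)=H^0(\Pi_X^{\mathcal C},\mathcal O)=k.$$

We will use the standard fact that a torsor under $N\wr S_d=N^d\rtimes S_d$ is the same as a finite étale cover of degree $d$ together with an $N$-torsor on that cover.

**Lemma 4.** *Let $X$ be $\mathcal C$-rigid.*

1. *If (O) holds and $\mathbb G_a\wr S_d\in\mathcal C(k)$ for all $d$, then (E) holds.*
2. *If (b) holds, then (R$_{\mathcal C}$) holds.*

*Proof.* (1) By (O), a finite étale $Y\to X$ has constant degree $d$. A nilpotent function on $Y$ is an automorphism of the trivial $\mathbb G_a$-torsor on $Y$, and hence of the corresponding $\mathbb G_a\wr S_d$-torsor on $X$. It is trivial at every point of $X$, because the fibres of $Y\to X$ are reduced. So the function is zero.

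(2) Let $V$ be a vector bundle on a $\mathcal C$-gerbe, and $s$ a section of its pullback to $X$ with $s\otimes s=0$. The local coordinates of $s$ have square zero. So $s$ lies in $\alpha(V)(X)$ and vanishes at every point. By (b), $\alpha(V)$ is admissible, so $s=0$ by (∗∗). ∎

**Proof of Theorem A.** Necessity follows from (∗∗∗). Under (a), sufficiency is Proposition 3(ii). Under (b), it follows from Lemma 4(2) and Proposition 3(iv). ∎

**Proof of Theorem B.** The sufficiency statements are Proposition 3(i), (iii) and (iv). The necessity statements follow from the opening of this section and Lemma 4. ∎

**Proof of Corollary C.** (1) A section $s$ of a rank $r$ bundle with $s\otimes s=0$ defines a morphism $X\to[Z/\mathrm{GL}_r]$, where $Z$ is the first infinitesimal neighbourhood of $0\in\mathbb A^r$. If $X$ is reduced, this morphism factors through $B\mathrm{GL}_r$, so $s=0$. Apply Theorem B(3).

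(2) If $X$ is not reduced, it has a nonzero coherent ideal $\mathcal I$ of square zero. For a sufficiently ample line bundle $L$, the sheaf $\mathcal I\otimes L$ has a nonzero section. This violates (R$_{\mathcal C}$), because $L$ is pulled back from $B\mathbb G_m$. Apply Theorem B(3), and use (1) for the converse.

(3) If every $\mathcal C$-gerbe is VN, then every group in $\mathcal C(k)$ is VN. In this case (1), applied to $\mathcal C\cap{\rm VN}$, gives existence.

Otherwise, some $G\in\mathcal C(K)$ with $K/k$ finite is not VN. Over $\bar k$, a Borel subgroup $U\rtimes T$ of $G^0_{\rm red}$ is then not nilpotent. The group $U$ has a $T$-stable normal series with quotients $\mathbb G_a$, and $T$ acts nontrivially on one of them [Bo, §§10–11]. Hence the affine group $\mathrm{Aff}=\mathbb G_a\rtimes\mathbb G_m$ is a subquotient of $G$ over a finite extension of $K$. By very stability, $\mathcal C(k)$ contains $\mathrm{Aff}$, which is not VN.

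As in [BV, Example 5.13], choose a section of a line bundle on $X$ that vanishes at one point but not at another. It defines an automorphism of an $\mathrm{Aff}$-torsor that contradicts (∗∗∗). So $\Pi^{\mathcal C}_X$ does not exist. ∎

## 5. The tannakian description

Assume (O). Let $q$ range over the powers of the characteristic, with $q=1$ in characteristic zero. Write $E^{(q)}$ for the pullback of a vector bundle $E$ under the $q$-power absolute Frobenius.

A *level* is a pair $(Y,q)$, where $Y\to X$ is a connected finite étale Galois cover. Levels are directed by domination of covers and divisibility of $q$.

A bundle on $Y$ is *pure of slope* $\lambda\in\operatorname{Pic}(Y)\otimes\mathbb Q$ if it is an iterated extension of line bundles of class $\lambda$. It is *unipotent* if it is an iterated extension of trivial line bundles.

A torsion line bundle becomes trivial at a higher level: Frobenius removes the $p$-part of its order, and a Kummer cover removes the rest. So at a higher level a pure bundle becomes a line bundle tensored with a unipotent bundle. If its slope is zero, it becomes unipotent.

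A *splitting* of a vector bundle $E$ on $X$ at level $(Y,q)$ is a decomposition
$$E^{(q)}|_Y=\bigoplus_\lambda E_\lambda,$$
where $E_\lambda$ is pure of slope $\lambda$ and $g^*E_\lambda=E_{g^*\lambda}$ for all $g\in\operatorname{Gal}(Y/X)$. It induces a splitting at every higher level. We identify two splittings if they agree at some level.

Let $\operatorname{Spl}(X)$ be the category of vector bundles with a splitting. Its morphisms are the bundle maps that preserve the decompositions at some level. It is a $k$-linear rigid tensor category. Splittings pull back along morphisms, by choosing a component of the pulled-back cover and regrouping the summands by slope.

**Theorem D.**

1. *If $\Pi^{\rm VN}_X$ exists, pullback induces a tensor equivalence $\operatorname{Rep}\Pi^{\rm VN}_X\simeq\operatorname{Spl}(X)$.*
2. *If $\Pi_X^{\rm VU}$ exists, then $\operatorname{Rep}\Pi^{\rm VU}_X\to\operatorname{Vect}(X)$ is fully faithful. Its essential image consists of the bundles that become unipotent at some level.*

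Descending along Frobenius by enlarging the group, as in Step 4 below, is an idea found in [EH] and [TZ]. For the Nori gerbe, results related to Step 2 are in [ABETZ].

*Proof.* Let $\mathcal C$ be VN or VU, and $\Pi=\Pi^{\mathcal C}_X$. By Theorem B, case (iii) or (iv) of Proposition 3 applies. So the full faithfulness in Lemma 1 holds. Moreover $\operatorname{Rep}\Pi=\varinjlim\operatorname{Rep}\Theta$, over the minimal $f:X\to\Theta$ [BV15, §3]. To *enlarge* $\Theta$ means to pass to a higher term of this system.

The objects of $\operatorname{Spl}(X)$ that are pure of slope zero form a full subcategory of $\operatorname{Vect}(X)$, namely the one described in (2). We can therefore prove both parts together.

**Step 1: every vector bundle $V$ on a VN gerbe $\Theta$ has a unique splitting, and all bundle maps preserve it.**

Choose $\eta\in\Theta(K)$ with $K/k$ finite separable, and put $G=(\operatorname{Aut}\eta)^0$. Over $\bar k$, write $G_{\rm red}=U\times T$ with $U$ unipotent and $T$ a torus. This decomposition is defined, and $T$ is split, over a finite extension of $K$. After a finite separable enlargement of $K$, that extension lies in $K^{1/q}$ for all large $q$.

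Consequently, for large $q$, the image of the relative Frobenius $G\to G^{(q)}$ is the product over $K$ of a unipotent group and a split torus. The group $G$ acts on $V^{(q)}_\eta$ through this image. Taking weight spaces writes $V^{(q)}|_{B_KG}$ as a sum of pure bundles. Pull back to a connected Galois cover $\Theta'\to\Theta$ dominating $B_KG$, and regroup by slope.

The stack $\Theta'$ is a gerbe over a field, so a nonzero map between line bundles on it is an isomorphism. Hence there are no nonzero maps between pure bundles of different slopes. This gives uniqueness, Galois equivariance and functoriality.

A line bundle on $\Theta'$ is torsion exactly when $T$ acts trivially on its geometric fibre. Indeed, in that case its character has finite order, so some power of it comes from the base field. The converse is clear. Therefore the slope-zero summand descends to a subbundle
$$V_0\subset V^{(q)}\ \text{ on }\Theta,\qquad (V_0)_\xi=(V_\xi^T)^{(q)}. \tag{5.1}$$
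If $\Theta$ is VU, then $T=1$, the group $\operatorname{Pic}\Theta'$ is torsion, and all slopes are zero.

We obtain a tensor functor $\operatorname{Rep}\Pi\to\operatorname{Spl}(X)$. It is faithful by (∗), and in the VU case it takes values in objects of slope zero.

**Step 2: covers.** Let $Y\to X$ be a connected Galois cover of degree $d$. Since $S_d\in\mathcal C(k)$, after enlarging $\Theta$ the cover comes from a cover $\Theta'\to\Theta$. Maps between finite étale covers descend by Lemma 2(4). So $\Theta'$ is connected and Galois, with the same group.

Suppose that $N\wr S_d\in\mathcal C(k)$. Apply full faithfulness and the universal property to $B(N\wr S_d)$ and $BS_d$. This shows that pullback of $N$-torsors from $\Theta'$ to $Y$ is fully faithful, and that every $N$-torsor on $Y$ comes from $\Theta'$ after enlarging $\Theta$.

Let $U_r$ be the group of unitriangular matrices. Take $N=\mathbb G_m$ and $N=\mathbb G_m\times U_r$ in the VN case, and $N=U_r$ in the VU case. We get two consequences.

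- The map $\operatorname{Pic}(\Theta')\otimes\mathbb Q\to\operatorname{Pic}(Y)\otimes\mathbb Q$ is injective. (In the VU case its source is zero.)
- After enlarging $\Theta$, a bundle $L\otimes M$ on $Y$ comes from a pure bundle on $\Theta'$. Here $M$ is unipotent and $L$ is a line bundle, required to be trivial in the VU case.

**Step 3: fullness.** By duality, it suffices to descend a morphism $s:\mathcal O\to f^*V$ of $\operatorname{Spl}(X)$. At some level $(Y,q)$, the section $s^{(q)}|_Y$ lies in the slope-zero summand. Raise the level and enlarge $\Theta$ so that Steps 1 and 2 apply with the same $\Theta'$. By the injectivity in Step 2, $s^{(q)}$ is then a section of $f^*V_0$.

Let $A$ be the preimage of $V_0$ under the Frobenius homomorphism of vector groups $V\to V^{(q)}$. Then $s\in A(X)$. By (5.1),
$$(A_\xi\rtimes H)^0_{\rm red}=(V_\xi^T\rtimes U)\times T,$$
so $A$ is admissible.

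By (∗∗) and full faithfulness, $s$ comes from an automorphism of $e:\Theta\to B_\Theta A$. By (∗), this automorphism lies over the identity of $\Theta$. Hence $s$ comes from an element of $A(\Theta)\subset H^0(\Theta,V)$.

**Step 4: essential surjectivity.** Let $E\in\operatorname{Spl}(X)$, of slope zero in the VU case. Choose a level $(\pi:Y\to X,\,q)$ at which every $E_\lambda$ has the form $L\otimes M$ of Step 2. Put $P=\pi_*\mathcal O_Y$. It comes from a permutation representation, has slope zero, and satisfies $P^{(q)}\simeq P$.

We first treat $F=E\otimes P$. By the projection formula,
$$F^{(q)}\simeq\bigoplus_\lambda\pi_*E_\lambda.$$
By Step 2, we may assume that $E_\lambda$ comes from a pure bundle $V_\lambda$ on $\Theta'$. Let $V$ be the direct image of $\bigoplus V_\lambda$ on $\Theta$. Then $F^{(q)}\simeq f^*V$. This isomorphism respects splittings: on $Y$, both are obtained by grouping the pure summands $g^*E_\lambda$ by slope.

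Let $r$ be the rank of $F$. Let $\phi:\mathrm{GL}_r\to\mathrm{GL}_r$ raise matrix entries to the $q$-th power. It is faithfully flat with infinitesimal kernel. Hence
$$\Gamma=\Theta\times_{V,\,B\mathrm{GL}_r,\,B\phi}B\mathrm{GL}_r$$
is a gerbe, and its groups are infinitesimal extensions of those of $\Theta$. Such an extension does not change the group of geometric points of the identity component, so $\Gamma$ is a $\mathcal C$-gerbe.

The isomorphism $F^{(q)}\simeq f^*V$ defines a morphism $X\to\Gamma$, and $F$ is the pullback of the tautological bundle from the second factor. The splittings agree, because they agree after the Frobenius twist. Thus $F$ is in the essential image, and so is $F\otimes P$.

Finally, faithfully flat descent gives an exact sequence
$$0\to E\to E\otimes P\to E\otimes P\otimes P,$$
whose maps preserve splittings. By Step 3, the last map comes from a morphism in $\operatorname{Rep}\Pi$. The kernel of that morphism pulls back to $E$. The induced splitting is the given one, since both are restrictions of the splitting of $E\otimes P$. ∎

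**The question of Borne and Vistoli.** Work under the standing conditions of [BV, §10], in characteristic $p$. There a bundle is called virtually unipotent if some Frobenius pullback is an iterated extension of essentially finite bundles.

Essentially finite bundles come from finite gerbes [BV15, Theorem 7.9]. So by Step 1 and Theorem D(2), every virtually unipotent bundle comes from $\Pi^{\rm VU}_X$. Conversely, representations of VU gerbes are virtually unipotent [BV, Proposition 12.2]. Hence [BV, Theorem 10.7] holds without the noetherian cover.

## 6. Examples

**Example 1: multiple curves.** Let $D$ be a smooth, geometrically connected projective curve on a smooth surface, with $D^2>0$. Let $X=mD$ with $m\ge2$. The nilradical of $X$ has a filtration with quotients $\mathcal O_D(-jD)$ for $0<j<m$. These have no nonzero sections on any finite étale cover of $D$, so (O) and (E) hold.

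In characteristic zero, this nowhere reduced scheme therefore has a fundamental gerbe for every well-founded class.

In characteristic $p$, the gerbe $\Pi^{\rm VN}_X$ does not exist, by Corollary C(2). However, $\Pi^{\rm VU}_X$ does exist. Indeed, let $E$ be a VU-bundle. By Step 1 of §5, $E|_D$ becomes an iterated extension of degree-zero line bundles at some level. So $E|_D(-jD)$ has no nonzero sections for $j>0$. A section $s$ of $E$ with $s\otimes s=0$ vanishes on $D$, and is therefore zero.

**Example 2: imperfect fields.** Over $k=\mathbb F_p(s,t)$, the plane curve $x^p+sy^p+tz^p=0$ is reduced and satisfies (O), but it is nowhere geometrically reduced. By Corollary C(1), it has a fundamental gerbe for every well-founded class.

**Example 3: "(a) or (b)" cannot be dropped from Theorem A.** Let $k$ be algebraically closed of characteristic $5$. Let $\mathfrak w=\operatorname{Der}(k[t]/t^5)$ be the Witt algebra. It is simple, with basis $e_{-1},\dots,e_3$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$. It contains the restricted subalgebra $\mathfrak s=\langle e_{-1},e_0,e_1\rangle\simeq\mathfrak{sl}_2$, and $M=\mathfrak w/\mathfrak s$ is a simple 2-dimensional $\mathfrak s$-module. Let $S\subset G$ be the corresponding groups of height one.

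Every proper subalgebra of $\mathfrak w$ is solvable or isomorphic to $\mathfrak{sl}_2$. In dimension at most $3$ this is standard. The only 4-dimensional subalgebra is the solvable algebra $\langle e_0,\dots,e_3\rangle$. For any other, the associated graded subalgebra would contain $e_{-1}$ and one of $e_2,e_3$, and these generate $\mathfrak w$.

Let $\mathcal C$ consist of the groups of height at most one whose Lie algebra is geometrically a product of a solvable algebra and copies of $\mathfrak{sl}_2$ and $\mathfrak w$. Such products are closed under quotients. They are also closed under subalgebras. To see this, replace each factor by the projection of the subalgebra, and note that a subdirect product in $\mathfrak h\times\mathfrak q$, with $\mathfrak q$ simple, is either the whole product or isomorphic to $\mathfrak h$. So $\mathcal C$ is stable. It consists of finite groups, so it is well-founded.

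Let $X=[Z/S]$, where $Z=\operatorname{Spec}(k\oplus M^\vee)$ is the first infinitesimal neighbourhood of the base point of $G/S$. Since $(M^\vee)^S=0$, condition (O) holds.

*The stack $X$ is $\mathcal C$-rigid.* Let $G'\in\mathcal C(k)$. A $G'$-torsor on $X$ restricts on $BS$ to a homomorphism $S\to G'$. The automorphisms of the torsor that are trivial at every point form the group $\operatorname{Hom}_{\mathfrak s}(M,\operatorname{Lie}G')$. We check factor by factor that this group is zero.

On a solvable factor, $\mathfrak s$ acts trivially. A factor $\mathfrak{sl}_2$ is a trivial module or a simple module of dimension $3$. If $M$ embedded in a factor $\mathfrak w$, that factor would be the direct sum of $M$ and the image of $\mathfrak s$. Then $[M,M]=0$, because $\Lambda^2M$ is a trivial module and this sum has no invariants. So $M$ would be an ideal of $\mathfrak w$, which is impossible.

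*The gerbe $\Pi^{\mathcal C}_X$ does not exist.* If it did, the closed immersion
$$X\hookrightarrow[(G/S)/S]=BS\times_{BG}BS$$
would factor through it. Affine gerbes are reduced, so the immersion would factor through the reduced substack $BS$. This is false, because $M\ne0$.
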